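\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\begin{center}
{\large\bf A short proof of the classification of\\
homogeneous nearly K\"ahler six-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\footnotesize\sl
\noindent{\bf Abstract} -- We give a short proof of Butruille's theorem that
the simply connected homogeneous strictly nearly K\"ahler six-manifolds are the
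3-symmetric spaces $S^3\times S^3$, $F(1,2)$, $\C P^3$ and $S^6$. There are two
cases. If the isotropy group has rank two, its weights determine both the root
system of the transitive group and the almost complex structure. Otherwise the
manifold is the group $S^3\times S^3$. On each simple ideal of its Lie algebra
the Nijenhuis tensor is then $-4/3$ times the bracket, and this again determines
the almost complex structure. In both cases the metric is recovered from the
Nijenhuis tensor.\par}
\bigskip

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ with Levi-Civita connection $\nabla$ is
\emph{nearly K\"ahler} (NK) if $(\nabla_XJ)X=0$ for every vector $X$. It is
\emph{strictly} nearly K\"ahler (SNK) if, in addition, $\nabla_XJ\neq0$ for
$X\neq0$. Gray proved that a non-K\"ahler NK six-manifold is strict and Einstein,
with positive scalar curvature \cite[Theorem 5.2]{Gr76}.

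The classical examples are the naturally reductive 3-symmetric spaces
\cite{WG,Gr72}, and Wolf and Gray conjectured that there are no other homogeneous
SNK manifolds. Nagy \cite{Na} reduced the question to dimension 6, where
Butruille \cite{Bu05,Bu10} settled it by the two theorems below. Our purpose is
to give them a simpler proof.

Manifolds are connected, and \emph{homogeneous} means only that the isometry
group is transitive. An \emph{isomorphism} is a diffeomorphism that preserves
$J$ and multiplies $g$ by a constant.

\begin{theo}[Butruille]\label{thm1}
A simply connected homogeneous SNK six-manifold is a naturally reductive
3-symmetric space, and $J$ is its canonical almost complex structure.
\end{theo}

\begin{theo}[Butruille]\label{thm2}
Each of the spaces $G/H$ in the table
\[
\begin{array}{c|cccc}
G/H & S^3\times S^3 & F(1,2) & \C P^3 & S^6\\ \hline
G & SU(2)\times SU(2) & SU(3) & Sp(2) & G_2\\
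H & \{1\} & U(1)\times U(1) & U(1)\times SU(2) & SU(3)
\end{array}
\]
has a $G$-invariant SNK structure, unique up to scale and automorphisms of the
pair $(G,H)$. Every simply connected homogeneous SNK six-manifold is isomorphic
to exactly one of them.
\end{theo}

By the theorems of Gray and Myers, any homogeneous SNK six-manifold is compact
with finite fundamental group. It is therefore a finite quotient of one of these
spaces, and is locally 3-symmetric. Simple connectedness, which is also the
standing hypothesis of \cite{Bu05}, cannot be dropped if the symmetries are to be
global (Remark \ref{quotient}).

Butruille's proof lists eight possible pairs of Lie algebras $(\g,\h)$ and
examines the invariant structures for each. It treats $F(1,2)$ and $\C P^3$ by
computing a Levi-Civita connection and by theorems on Einstein twistor metrics.
On $S^3\times S^3$, the hardest case, it solves the differential system of Reyes
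Carri\'on, using Hitchin's formula for the almost complex structure of a stable
3-form. Madsen and Salamon \cite{MS} later solved the same system by means of
$4\times4$ matrices. Here all of this is replaced by two short arguments: a
computation with the Nijenhuis tensor (Proposition \ref{group}) and a comparison
of root systems (Proposition \ref{ranktwo}). The reductions in Lemmas
\ref{setup}, \ref{lagrangian} and \ref{lowrank} are essentially those of
\cite{Bu05}, and we prove them again. The fact that $J$ determines $g$ is due to
Verbitsky \cite{Ve}.

Section 2 contains the basic identities and the construction of the examples.
Section 3 deals with left-invariant structures on $S^3\times S^3$, and Section 4
shows that isotropy of rank at most one leads to that case. Section 5 treats the
other three spaces together and concludes. Apart from textbook Lie theory and
Riemannian geometry, the proof quotes two results: Gray's theorem above, and
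B\"ar's description of the Riemannian cone. The latter is unnecessary if the
transitive group is assumed to preserve $J$.

\section{Preliminaries}

Let $(M,g,J)$ be an SNK six-manifold. Put $\omega=g(J\cdot,\cdot)$ and
$A(X,Y)=(\nabla_XJ)Y$. The tensor $A$ is skew, and $\nabla_XJ$ anticommutes with
$J$, so
\[
A(JX,Y)=A(X,JY)=-JA(X,Y).
\]
Since $\nabla_XJ$ is also skew-adjoint, $\nabla\omega=g(A(\cdot,\cdot),\cdot)$ is
a 3-form of type $(3,0)+(0,3)$, and
\begin{equation}\label{dw}
d\omega(X,Y,Z)=3\,g(A(X,Y),Z).
\end{equation}
Thus $d\omega$ is the real part of a complex volume form. The linear maps of a
tangent space that preserve $g$, $J$ and $d\omega$ form the group $SU(3)$.

The Nijenhuis tensor $N(X,Y)=[JX,JY]-[X,Y]-J[JX,Y]-J[X,JY]$ is given by
\begin{equation}\label{N}
\begin{split}
N(X,Y)&=A(JX,Y)-A(JY,X)-JA(X,Y)+JA(Y,X)\\
&=-4JA(X,Y).
\end{split}
\end{equation}
In particular $N_X=N(X,\cdot)=-4J\nabla_XJ$ is skew-adjoint, being a product of
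two anticommuting skew-adjoint maps.

\begin{lemm}[cf.\ \cite{Ve}]\label{metric}
If a transitive group preserves $g$ and $J$, then $g$ is a positive constant
multiple of $\beta(X,Y)=-\operatorname{tr}(N_XN_Y)$, which depends only on $J$.
\end{lemm}

\begin{proof}
By \eqref{dw} and \eqref{N}, the symmetric form $\beta$ is $SU(3)$-invariant at
each point, so $\beta=cg$. The function $c$ is constant by transitivity. It is
positive because $N_X$ is skew-adjoint and nonzero for $X\neq0$.
\end{proof}

A \emph{3-symmetric space} is a Riemannian manifold with a family of isometries
$\theta_x$ of order 3 such that $x$ is an isolated fixed point of $\theta_x$. Its
\emph{canonical almost complex structure} is defined by
$(d\theta_x)_x=-\frac12\Id+\frac{\sqrt3}2J_x$.

We recall the standard construction. Let $G$ be a compact connected semisimple
group, $\sigma$ an automorphism of order 3, and $H$ the identity component of its
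fixed group. Put $\zeta=e^{2\pi i/3}$ and split
$\g_\C=\h_\C\oplus\m^+\oplus\m^-$ according to the eigenvalues
$1,\zeta,\bar\zeta$ of $\sigma$. The space $\m=\g\cap(\m^+\oplus\m^-)$ is
identified with the tangent space of $G/H$ at the origin $o$. Minus the Killing
form gives a naturally reductive metric on $G/H$. The isometry $\theta_o$ induced
by $\sigma$ and its conjugates under $G$ make $G/H$ a 3-symmetric space. The
canonical structure $J$ is $G$-invariant and orthogonal, and equals $\pm i$ on
$\m^\pm$.

\begin{lemm}[\cite{WG,Gr72}]\label{models}
This structure is NK, and it is non-K\"ahler if $[\m^+,\m^+]\neq0$.
\end{lemm}

\begin{proof}
From $[\m^\pm,\m^\pm]\subset\m^\mp$ and $[\m^+,\m^-]\subset\h_\C$ we get
$[X,JY]_\m=-J[X,Y]_\m$ for $X,Y\in\m$. On a naturally reductive space, $\nabla_X$
acts on invariant tensors at $o$ through the endomorphism $\frac12[X,\cdot]_\m$
\cite[Chapter X, \S3]{KN}. Hence
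\[
(\nabla_XJ)Y=\tfrac12[X,JY]_\m-\tfrac12J[X,Y]_\m=-J[X,Y]_\m. \qedhere
\]
\end{proof}

Finally we choose a convenient transitive group.

\begin{lemm}\label{setup}
A simply connected homogeneous SNK six-manifold can be written $M=G/H$, where $G$
is compact, simply connected and semisimple, acts with finite kernel, and
preserves $g$ and $J$. In any such presentation $H$ is connected, and the
isotropy representation embeds $\h$ in $\su(3)$.
\end{lemm}

\begin{proof}
As $M$ is compact, so is the identity component $L$ of the group preserving $g$
and $J$. To see that $L$ is transitive, normalise the scalar curvature to be
$30$. By B\"ar \cite{Ba}, the cone $(\R_{>0}\times M,\,dr^2+r^2g)$ carries the
parallel $G_2$-form $\varphi=r^2dr\wedge\omega+\frac13r^3d\omega$, and either the
cone has holonomy $G_2$ or $M$ is the unit sphere. In the first case the parallel
3-forms are the multiples of $\varphi$. The identity component of the isometry
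group of $M$ then fixes $\varphi$, hence $\omega$, and so equals $L$. In the
second case $\varphi$ is a constant form on $\R^7$. Its stabiliser $G_2$ lies in
$L$ and is transitive on the sphere.

The commutator group $L'$ is compact, connected and semisimple. The orbit space
$M/L'$ is a quotient of the torus $L/L'$, hence a torus. It is simply connected,
because $M$ fibres over it with connected fibres. So it is a point, and $L'$ is
transitive. Take for $G$ the universal cover of $L'$.

The group $H$ is connected because $M$ is simply connected. It preserves $g$, $J$
and $d\omega$, so it acts on $T_oM$ through $SU(3)$. This representation has
finite kernel, since an isometry fixing $o$ is determined by its differential
there.
\end{proof}

In particular, the rank of $H$ is at most two.

\section{The Lie group $S^3\times S^3$}

Let $K=SU(2)$. Following Ledger and Obata \cite{LO}, apply Lemma \ref{models} to
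$K^3$ and $\sigma(a,b,c)=(b,c,a)$. The fixed group is the diagonal $\Delta$, and
$\m^+=\{(X,\zeta X,\zeta^2X):X\in\su(2)_\C\}$ has $[\m^+,\m^+]\neq0$. The map
$[a,b,c]\mapsto(ac^{-1},bc^{-1})$ identifies $K^3/\Delta$ with $K\times K$, which
thereby acquires a left-invariant, 3-symmetric SNK structure $(g_0,J_0)$. The
symmetry at the identity is $\theta_o(x,y)=(yx^{-1},x^{-1})$. Its differential is
$(X,Y)\mapsto(Y-X,-X)$, so
\begin{equation}\label{J0}
J_0(X,Y)=\tfrac1{\sqrt3}\,(2Y-X,\;Y-2X).
\end{equation}
Exchanging the two factors carries $J_0$ to $-J_0$.

\begin{prop}\label{group}
Up to scale and automorphisms of $K\times K$, every left-invariant SNK structure
$(g,J)$ on $K\times K$ is equal to $(g_0,J_0)$.
\end{prop}

Write the Lie algebra as the sum $\fa\oplus\fb$ of its two simple ideals. All
vector fields and forms in the next two proofs are left-invariant.

\begin{lemm}\label{lagrangian}
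The form $\omega$ vanishes on $\fa$ and on $\fb$.
\end{lemm}

\begin{proof}
The form $\omega\wedge d\omega$ has type $(4,1)+(1,4)$, so it is zero. For any
1-form $\xi$, the invariant 6-form $d\xi\wedge\omega^2=d(\xi\wedge\omega^2)$ is
therefore exact, and it vanishes by Stokes' theorem. Let $U,V\in\fb^\perp$. The
dual 1-forms $U^\flat,V^\flat$ annihilate $\fb$, and the bracket
$\Lambda^2\fa\to\fa$ is bijective, so $U^\flat\wedge V^\flat=d\xi$ for some
$\xi$. Hence
\[
0=U^\flat\wedge V^\flat\wedge\omega^2=\tfrac13\,\omega(U,V)\,\omega^3 .
\]
This says that $J\fb^\perp=\fb$. So $J\fb=\fb^\perp$, and $\omega$ vanishes on
$\fb$. The same argument applies to $\fa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{group}]
Let $X,Y\in\fa$ and let $Z$ be arbitrary. Since $\fa$ is an ideal on which
$\omega$ vanishes, the last two terms of
\[
d\omega(X,Y,Z)=-\omega([X,Y],Z)-\omega([Y,Z],X)-\omega([Z,X],Y)
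\]
are zero. By \eqref{dw} this means $3A(X,Y)=-J[X,Y]$, and \eqref{N} gives
\begin{equation}\label{key}
N(X,Y)=-\tfrac43\,[X,Y]\qquad(X,Y\in\fa).
\end{equation}

For $X\in\fa$ write $JX=PX+QX$, with $PX\in\fa$ and $QX\in\fb$. The map
$Q:\fa\to\fb$ is bijective, because $J\fa=\fa^\perp$. The map $P$ is self-adjoint,
because
\[
0=\omega(QX,QY)=\omega(JX-PX,\,JY-PY)=g(X,PY)-g(PX,Y).
\]
By the definition of $N$, the components of \eqref{key} in $\fa$ and $\fb$ are
\begin{align}
[PX,PY]-P\big([PX,Y]+[X,PY]\big)&=-\tfrac13[X,Y],\label{eqP}\\
[QX,QY]-Q\big([PX,Y]+[X,PY]\big)&=0.\label{eqQ}
\end{align}

Choose an orthonormal basis $X_1,X_2,X_3$ of $\fa$ with $PX_i=p_iX_i$, and let
$\{i,j,k\}=\{1,2,3\}$. By \eqref{key} and the skew-adjointness of the maps $N_X$,
the bracket $[X_i,X_j]$ is orthogonal to $X_i$ and $X_j$. It is thus a multiple
of $X_k$, and it is nonzero since $\fa\simeq\su(2)$. Now \eqref{eqP} reads
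\[
p_ip_j-p_ip_k-p_jp_k=-\tfrac13 .
\]
Adding the same equation with $j$ and $k$ exchanged, we find $p_jp_k=\frac13$ for
all $j\neq k$. Therefore $P=p\,\Id$ with $p=\pm1/\sqrt3$.

Equation \eqref{eqQ} becomes $[QX,QY]=2p\,Q[X,Y]$, so $Q/(2p):\fa\to\fb$ is an
isomorphism of Lie algebras. After an automorphism of the second factor, we may
assume that it is $(X,0)\mapsto(0,X)$. Then $J(X,0)=p\,(X,2X)$. By \eqref{J0},
$J$ agrees with $J_0$ or with $-J_0$ on $\fa$, and hence on the whole Lie algebra
$\fa\oplus J\fa$. Exchanging the factors if necessary, we obtain $J=J_0$. By
Lemma \ref{metric}, $g$ is a constant multiple of $g_0$.
\end{proof}

\begin{rema}\label{quotient}
The structure $(g_0,J_0)$ descends to a left-invariant structure on
$SU(2)\times SO(3)$. The symmetry $\theta_o$ does not descend, since
$\theta_o(1,-1)=(-1,1)$.
\end{rema}

\section{Homogeneous spaces with isotropy of rank at most one}

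\begin{lemm}\label{lowrank}
Let $M=G/H$ be as in Lemma \ref{setup}, with $H$ of rank at most one. Then $M$ is
isomorphic to $(S^3\times S^3,g_0,J_0)$.
\end{lemm}

\begin{proof}
The algebra $\h$ is $0$, $\R$ or $\su(2)$, so the semisimple algebra $\g$ has
dimension $6$, $7$ or $9$. The compact simple Lie algebras of dimension less than
$10$ are $\su(2)$ and $\su(3)$, of dimensions $3$ and $8$. So either
$\g=\su(2)^2$ and $\h=0$, or $\g=\su(2)^3$ and $\h\simeq\su(2)$. In the second
case $\h$, being simple, projects isomorphically onto one of the three factors,
and the sum of the other two is a complement to $\h$.

In both cases $G$ has a subgroup $K\times K$ whose orbit map $K\times K\to M$ is
a local diffeomorphism. By compactness this map is a covering, hence a
diffeomorphism. It pulls $(g,J)$ back to a left-invariant structure, and
Proposition \ref{group} applies.
\end{proof}

\section{The flag manifold, the projective space and the sphere}

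Let $\ft\subset\su(3)$ be the diagonal subalgebra, and let
$\epsilon_1,\epsilon_2,\epsilon_3:\ft\to i\R$ be the diagonal entries, so that
$\epsilon_1+\epsilon_2+\epsilon_3=0$. Put
$W=\{\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3\}$. For each of the three sets $S$
below, $W\cup S$ is the root system of the group $G$ on the same line. The third
column gives the identification, in the usual notation for the roots of $G$. The
last column is the connected subgroup of maximal rank whose set of roots is $S$.
\[
\begin{array}{c|c|c|c}
S & G & \epsilon_1,\ \epsilon_2,\ \epsilon_3 & H\\ \hline
\emptyset & SU(3) & x_1-x_2,\ x_2-x_3,\ x_3-x_1 & U(1)\times U(1)\\
\{\pm(\epsilon_1-\epsilon_2)\} & Sp(2) & x_1+x_2,\ x_1-x_2,\ -2x_1
 & U(1)\times SU(2)\\
\{\epsilon_k-\epsilon_l:k\neq l\} & G_2 & \text{three short roots with sum }0
 & SU(3)
\end{array}
\]

Take $Z=\frac{2\pi i}3\operatorname{diag}(1,1,-2)\in\ft$. In each of the three
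groups, conjugation by $\exp Z$ acts trivially on $\h$, and by $\zeta^{\pm1}$ on
the root spaces $\g_{\pm\epsilon_k}$. It is thus an automorphism of order 3 with
fixed algebra $\h$. Since
$[\g_{\epsilon_1},\g_{\epsilon_2}]=\g_{-\epsilon_3}\neq0$, Lemma \ref{models}
gives a 3-symmetric SNK structure on each of $F(1,2)$, $\C P^3$ and $S^6$, with
\begin{equation}\label{mplus}
\m^+=\g_{\epsilon_1}\oplus\g_{\epsilon_2}\oplus\g_{\epsilon_3}.
\end{equation}

\begin{prop}\label{ranktwo}
Let $M=G/H$ be as in Lemma \ref{setup}, with $H$ of rank two. Then $M$ is
isomorphic to one of these three spaces, by a map induced by an isomorphism of
$(G,H)$ with the corresponding pair of the table.
\end{prop}

\begin{proof}
In a suitable unitary basis of $T_oM$ we have $\ft\subset\h\subset\su(3)$. The
set $S$ of roots of $\h$ is a union of some of the three pairs
$\pm(\epsilon_k-\epsilon_l)$. If it contains two pairs, it contains the third,
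because $\h$ is closed under brackets. After renumbering the basis, $S$ is
therefore one of the sets in the table.

The weights of $\ft$ on $(\g/\h)_\C=T^{1,0}_oM\oplus T^{0,1}_oM$ are
$\epsilon_1,\epsilon_2,\epsilon_3$ on the first summand and their negatives on
the second. These six weights are distinct and nonzero, and do not lie in $S$.
Consequently $\ft$ is maximal abelian in $\g$, the root system of $\g$ is
$W\cup S$, and $T_o^{1,0}M$ is the image of
$\g_{\epsilon_1}\oplus\g_{\epsilon_2}\oplus\g_{\epsilon_3}$.

We now use the isomorphism theorem: a linear isomorphism between maximal abelian
subalgebras of two compact semisimple Lie algebras that matches their roots
extends to an isomorphism of the Lie algebras \cite[\S4]{Bo}. So the identity of
$\ft$ extends to an isomorphism from $\g$ to the Lie algebra of the group on the
line of $S$. It respects root spaces. Hence it matches the two isotropy algebras
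and, by \eqref{mplus}, the two almost complex structures at the origin. The
transitive groups are simply connected and the isotropy groups are connected, so
it integrates to an isomorphism of pairs. The induced equivariant diffeomorphism
preserves $J$. By Lemma \ref{metric} it preserves $g$ up to a constant.
\end{proof}

This also explains where the symmetry comes from. A subgroup of rank two in
$SU(3)$ contains the central element $\zeta\,\Id=-\frac12\Id+\frac{\sqrt3}2J$, so
$\theta_o$ already belongs to the isotropy group.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Lemmas \ref{setup} and \ref{lowrank} and Proposition \ref{ranktwo}, a simply
connected homogeneous SNK six-manifold is isomorphic to one of the four examples
obtained from Lemma \ref{models}. These are naturally reductive 3-symmetric
spaces with their canonical almost complex structures. No two are diffeomorphic,
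since their Euler characteristics are $0$, $6$, $4$ and $2$. Uniqueness of the
invariant structure follows by applying Proposition \ref{group} to the first pair
$(G,H)$ of Theorem \ref{thm2}, and Proposition \ref{ranktwo} to the other three.
\end{proof}

The passage to higher dimensions is the same as in \cite{Bu05}. Nagy proved that
a simply connected homogeneous SNK manifold is a product whose factors are either
naturally reductive 3-symmetric spaces with their canonical structures, or
homogeneous SNK six-manifolds (\cite[Theorem 1.1 and \S8]{Na}; see also
\cite[\S1]{GM}). By Theorem \ref{thm1}, the factors of the second kind are also of
the first kind. This gives the conjecture of Wolf and Gray for simply connected
manifolds of every dimension.

\end{document}
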